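\documentclass[11pt]{article}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{parskip,amsmath,amssymb,amsthm,bm,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ord}{\mathcal{O}}

\title{\textbf{Consistency of the Partial Ordering Continual Reassessment Method:
a counterexample and a short proof of a corrected theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase I trials of drug combinations look for the maximum tolerated combination (MTC) when the toxicity ordering is only partly known. The Partial Ordering Continual Reassessment Method (POCRM) does so by choosing among candidate orderings after every cohort. The main theorem of Chen and Mozgunov (2024) gives sufficient conditions for this design to be consistent. We set out to simplify its proof, but the theorem is false as stated, so no proof at full strength exists. In a $2\times2$ trial that meets all of its conditions and has an exactly correct working model, the MTC is never tried with probability above 5\%. We then prove its conclusion, with almost sure convergence, under corrected conditions. The proof takes half a page, treats all grids at once, and uses only the strong law of large numbers and a counting inequality. For a correctly specified model the new condition is also necessary for consistency under all priors, apart from boundary cases. It can be checked without simulation, and it gives one skeleton that is consistent under all nine single-MTC scenarios of that paper.
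\end{abstract}

\section{Introduction}

A phase I oncology trial treats small cohorts in sequence in order to find a dose whose toxicity probability equals a target. The Continual Reassessment Method (CRM) of \citet{OPF} refits a one-parameter model after each cohort and uses the dose that currently looks best. When two drugs are escalated together, some pairs of combinations cannot be ranked in advance. The Partial Ordering CRM (POCRM) of \citet{Wages} therefore fits the model under several orderings and follows the most likely one.

The large-sample theory of the CRM is well developed. \citet{Shen} proved consistency under mild misspecification, and a weaker condition proposed by \citet{Cheung} was shown to suffice by \citet{Azriel}. These conditions underlie the skeleton calibration of \citet{Lee}. For the POCRM, the closest work is \citet{CM}, who introduced the correct ordering group and stated sufficient conditions for consistency on an $r\times c$ grid (their Theorem~5). We know of no later proof or correction of that theorem.

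Rules that always act on the current best estimate can stop learning too early. This is classical in adaptive control \citep{Borkar,Lai}. In dose-finding, \citet{AMR} showed that such rules cannot be consistent without strong parametric assumptions, and \citet{Oron} identified wrong doses that ``nominate'' themselves as an obstacle for the CRM. For correctly specified structured bandits, \citet{Slivkins} characterised failure of the greedy rule by the existence of a ``decoy'', a wrong model that fits its own preferred action exactly.

We show that the conditions of \citet{CM} do not exclude this behaviour, and that they can fail for a second reason even when it is excluded. We therefore cannot prove their theorem, and prove a corrected one instead. The correctly specified case of our result is the POCRM counterpart of the characterisation of \citet{Slivkins}. The proof borrows two standard ideas: a misspecified likelihood minimises a weighted Kullback--Leibler divergence \citep{Berk,Esponda}, and the number of uses of an action can be bounded by examining a time at which it is chosen \citep[as in][]{Auer}. The step we add is to sum these bounds into one inequality that absorbs the misspecification. This removes any need to enumerate orderings, to decide which ordering is eventually selected, or to assume that allocation proportions converge.

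\section{Motivating setting}
\label{sec:motivation}

Take two drugs with two levels each, and write $d_{ij}$ for level $i$ of the first drug with level $j$ of the second. The two complete orderings are
\[
\Ord_1:\ d_{11}\to d_{21}\to d_{12}\to d_{22},\qquad
\Ord_2:\ d_{11}\to d_{12}\to d_{21}\to d_{22}.
\]
Let the target be $\theta=0.3$ and the skeleton be $\bm\alpha=(\theta^2,\theta^{4/3},\theta,\theta^{1/3})$. Each ordering models the toxicity of its $l$th combination as $\alpha[l]^a$. Let the truth be $\Ord_1$ with $a=1$, so that the MTC is $d_{12}$. The orderings have equal prior probabilities, cohorts have size three, and the initial escalation begins with $d_{11}$ and then $d_{21}$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}\hline
 & $d_{11}$ & $d_{21}$ & $d_{12}$ & $d_{22}$\\ \hline
Truth ($\Ord_1$, $a=1$) & 0.090 & 0.201 & \textbf{0.300} & 0.669\\
$\Ord_2$, $a=4/3$ & 0.040 & \textbf{0.201} & 0.118 & 0.586\\ \hline
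\end{tabular}
\caption{Two models that agree at $d_{21}$. The value nearest the target is in bold.\label{tab:trap}}
\end{table}

Table~\ref{tab:trap} shows the difficulty. The wrong ordering can fit $d_{21}$ exactly, and when it does it recommends $d_{21}$. Further patients treated there cannot separate the two orderings, so an early lead for $\Ord_2$ may last for ever. Proposition~\ref{prop:first} makes this precise.

\section{Background}

\subsection{The partial ordering CRM (POCRM)}

There are $k=rc$ combinations $d$, with probabilities $R_d\in(0,1)$ of a dose-limiting toxicity (DLT). Exactly one, the MTC $d^*$, has $R_{d^*}=\theta$. We give each combination its own independent sequence of Bernoulli$(R_d)$ outcomes, revealed as patients are treated there.

The design has a skeleton $0<\alpha[1]<\dots<\alpha[k]<1$, a compact parameter interval $\A\subset(0,\infty)$, and included orderings $m=1,\dots,M$ with prior probabilities $\pi_m>0$. Let $\sigma_m(d)$ be the position of $d$ in ordering $m$, and put $\alpha_m(d)=\alpha[\sigma_m(d)]$.

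\begin{definition}[Fits]
A \emph{fit} is a pair $(m,a)$ with $m$ included and $a\in\A$. It \emph{recommends} each combination that minimises $|\alpha_m(d)^a-\theta|$. Its \emph{loss} at $d$ is $K_{m,a}(d)=D(R_d\,\|\,\alpha_m(d)^a)\ge0$, where
\[
D(R\,\|\,p)=f(R,R)-f(p,R),\qquad f(p,R)=R\log p+(1-R)\log(1-p).
\]
\end{definition}

The loss vanishes at $a_m(d)=\log R_d/\log\alpha_m(d)$ and increases strictly as $a$ moves away from this value in either direction.

Cohorts have a fixed size. Stage~1 follows a preset sequence until both a DLT and a non-DLT have occurred, which happens almost surely. Suppose that $N_d(n)$ of the first $n$ patients received $d$, and that $Y_d(n)$ of these had a DLT. The log-likelihood is
\[
\ell_n(m,a)=\sum_d\bigl[Y_d(n)\log\{\alpha_m(d)^a\}+\{N_d(n)-Y_d(n)\}\log\{1-\alpha_m(d)^a\}\bigr].
\]
In stage~2, the design selects a fit maximising $\ell_n(m,a)+\log\pi_m$ and gives the next cohort a combination recommended by that fit.\footnote{We read $\mathcal L_m$ in Equation~(1) of \citet{CM} as the log-likelihood, in line with their Section~4.1. Both counterexamples below also hold if it is read as the likelihood.} Ties are broken arbitrarily. The final recommendation is made in the same way, and the CRM is the case $M=1$.

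We call the design \emph{consistent} if, almost surely, all but finitely many cohorts receive $d^*$. The probability of correct selection (PCS) then tends to one. In all our negative results even this weaker property fails.

\subsection{The consistency of CRM}

An ordering $m$ satisfies the condition of \citet{Shen} if
\begin{equation}
\text{for every $d$, we have $a_m(d)\in\A$ and the fit $(m,a_m(d))$ recommends only $d^*$.}
\label{eq:SO}
\end{equation}
The CRM under $m$ is then consistent, as Corollary~\ref{cor:SO} will show again. Condition~\eqref{eq:SO} also implies the condition of \citet{Cheung}, which is the one used by \citet{CM}.

We need the indifference intervals of \citet{Cheung}. For $l<k$, let $h_l$ be the unique number in $(0,\min\{\theta,1-\theta\})$ with
\[
\frac{\log(\theta-h_l)}{\log(\theta+h_l)}=\frac{\log\alpha[l]}{\log\alpha[l+1]}.
\]
Put $J_1=[\theta-h_1,1)$, $J_k=(0,\theta+h_{k-1}]$, and $J_l=[\theta-h_l,\theta+h_{l-1}]$ for $1<l<k$. Position $l$ is recommended exactly when $\alpha[l-1]^a+\alpha[l]^a\le2\theta\le\alpha[l]^a+\alpha[l+1]^a$, with one inequality omitted for $l=1,k$. This is equivalent to $\alpha[l]^a\in J_l$, and the recommendation is unique in the interior of $J_l$.

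\subsection{The conditions of Chen and Mozgunov}

The \emph{correct ordering group} $\C$ consists of the orderings in which the combinations before $d^*$ are exactly those with $R_d<\theta$. An ordering $m\notin\C$ puts some combinations on the wrong side of $d^*$. The set $\W(m)$ contains the combination just before each maximal run of overly toxic combinations preceding $d^*$, and the one just after each maximal run of less toxic combinations following $d^*$.

Theorem~5 of \citet{CM} asserts that the POCRM is consistent if:
\begin{itemize}
\item[(C0)] some ordering in $\C$ is included;
\item[(C1)] the CRM is consistent under every $t\in\C$;
\item[(C2)] $f\bigl(\alpha_t(w)^{\hat a^{(t)}},R_w\bigr)\ge f\bigl(\alpha_m(w)^{\hat a^{(m)}},R_w\bigr)$ for all $t\in\C$, $m\notin\C$ and $w\in\W(m)$.
\end{itemize}
Here $\hat a^{(t)}$ and $\hat a^{(m)}$ are limits of maximum likelihood estimates. Their Section~4.4 takes $\hat a^{(t)}=a_t(d^*)$. Since $\hat a^{(m)}$ depends on the limiting allocation proportions $\eta$, it proposes to require (C2) for every $\eta$.

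\section{The consistency of POCRM}

Section~\ref{sec:22} shows that (C0)--(C2) are not sufficient. Section~\ref{sec:general} gives the corrected theorem, and Section~\ref{sec:check} puts its condition in explicit form. All proofs are in the Supplementary Materials at the end of this paper.

\subsection{$2\times2$ dose-combination setting}
\label{sec:22}

\begin{proposition}[Failure under a correct model]
\label{prop:first}
The trial of Section~\ref{sec:motivation}, with any $\A\supseteq[0.5,2]$, satisfies (C0) and (C1). The inequality in (C2) holds at all four combinations, whatever the value of $\hat a^{(2)}$. Nevertheless, with probability greater than $0.05$, every cohort after the first receives $d_{21}$. In particular, the PCS stays below $95\%$.
\end{proposition}

The example does not depend on how $\W$ or $\eta$ is interpreted, and it also refutes the $2\times2$ result of \citet[Theorem~2]{CM}. We have not seen their supplementary proofs, but the gap can be located in their Section~4.1. There the correct ordering is taken to be selected whenever the limiting difference of log-likelihoods per patient is non-negative. On the event in Proposition~\ref{prop:first} this limit is zero, while the difference itself is always negative.

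In this example $R_{d_{21}}$ lies in the indifference interval of its position under $\Ord_2$. Excluding such cases does not rescue the theorem, because (C2) does not control the loss outside $\W$.

\begin{proposition}[Failure through the loss outside $\W$]
\label{prop:second}
Let $\theta=0.3$, $\bm\alpha=(0.09,0.3,\beta,\sqrt\beta)$ and $(R_{d_{11}},R_{d_{21}},R_{d_{12}},R_{d_{22}})=(0.09,0.3,0.6,\sqrt\beta)$. Include both orderings with $\pi_2>1/2$, use cohorts of three starting at $d_{11}$, and let $\A\supseteq[0.1,\log0.6/\log\beta]$. If $\beta<1$ is close enough to $1$, then (C0) and (C1) hold, (C2) holds with $\hat a^{(1)}=a_1(d^*)$ for every $\eta$, and $R_d\notin J_{\sigma_m(d)}$ for all $m$ and all $d\ne d^*$. Nevertheless, with positive probability the MTC $d_{21}$ is never given.
\end{proposition}

\subsection{General $r\times c$ case}
\label{sec:general}

The corrected condition compares the same quantities as (C2), since a difference of losses is a difference of values of $f$. It asks for a margin $\delta_x$ at a wrongly recommended combination $x$, and allows a shortfall $\varepsilon_d$ at every $d\ne d^*$.

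\begin{theorem}[POCRM consistency, $r\times c$ case]
\label{thm:main}
Suppose that some fit $(t,a^*)$ has $\alpha_t(d^*)^{a^*}=\theta$. Put $\varepsilon_{d^*}=0$. The POCRM is consistent if there are numbers $\delta_d>0$ and $\varepsilon_d\ge0$, for $d\ne d^*$, with the following properties.
\begin{enumerate}
\item Whenever a fit $(m,a)$ recommends some $x\ne d^*$, there is a fit $(m',a')$ with
\begin{equation}
K_{m,a}(d)-K_{m',a'}(d)\ \ge\ \delta_x\mathbf 1\{d=x\}-\varepsilon_d\qquad\text{for all }d.
\label{eq:compare}
\end{equation}
\item $\kappa:=\sum_{d\ne d^*}\varepsilon_d/\delta_d<1$.
\end{enumerate}
\end{theorem}

The theorem holds for all positive priors, cohort sizes and stage~1 sequences. The grid structure is not used, so it applies equally to schedules or to more than two drugs.

\subsection{Checking the consistency conditions}
\label{sec:check}

The simplest choice compares every fit with $(t,a^*)$.

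\begin{corollary}[Explicit condition]
\label{cor:explicit}
Let $t$ be an included ordering with $a^*=a_t(d^*)\in\A$. For $d\ne d^*$ put
\[
\varepsilon_d=D\bigl(R_d\,\|\,\alpha_t(d)^{a^*}\bigr),\qquad
\delta_d=\min_{m}\ \min_{p\in J_{\sigma_m(d)}}D(R_d\,\|\,p).
\]
If every $\delta_d$ is positive and $\kappa=\sum_{d\ne d^*}\varepsilon_d/\delta_d<1$, then the POCRM is consistent.
\end{corollary}

The inner minimum is zero if $R_d$ lies in the interval. Otherwise it is attained at the endpoint nearest to $R_d$.

Corollary~\ref{cor:explicit} shows what can be added to (C0)--(C2) to make them sufficient. If $\eta$ is concentrated on $w\in\W(m)$, ordering $m$ fits $w$ exactly, and (C2) forces $\varepsilon_w=0$. Requiring (C2) for every $\eta$ therefore removes from $\kappa$ the terms in the sets $\W(m)$. Consistency follows once every $\delta_d$ is positive and the remaining terms sum to less than one. Propositions~\ref{prop:first} and~\ref{prop:second} show that neither addition can be dropped.

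Letting $(m',a')$ depend on $(m,a)$ recovers a case of the original theorem that needs no addition.

\begin{corollary}
\label{cor:SO}
If every included ordering satisfies \eqref{eq:SO}, then the POCRM is consistent.
\end{corollary}

\section{Ordering specification}

Corollary~\ref{cor:explicit} supports the advice of \citet{CM} to include a member of $\C$. If $t\notin\C$, then for some $d$ the target $\theta$ lies strictly between $R_d$ and $\alpha_t(d)^{a^*}$. Hence $\varepsilon_d>D(R_d\,\|\,\theta)\ge\delta_d$, and the condition fails. However, the other included orderings have to be examined too.

\begin{definition}[Trap]
An included ordering $m$ has a \emph{trap} at $x\ne d^*$ if $a_m(x)$ is interior to $\A$ and $R_x$ is interior to $J_{\sigma_m(x)}$.
\end{definition}

This is a self-nominating dose in the sense of \citet{Oron}, or a decoy in the sense of \citet{Slivkins}.

\begin{proposition}[A necessary condition]
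\label{prop:necessary}
Fix the cohort size and the stage~1 sequence. If ordering $m$ has a trap at $x$ and $\pi_m$ is close enough to $1$, then with positive probability all but finitely many cohorts receive $x$.
\end{proposition}

\begin{corollary}[Correctly specified models]
\label{cor:iff}
Suppose that some fit has zero loss at every combination. For all included $m$ and all $d\ne d^*$, assume that $a_m(d)$ is interior to $\A$ and that $R_d$ is not an endpoint of $J_{\sigma_m(d)}$. Then the POCRM is consistent for every positive prior if and only if no included ordering has a trap.
\end{corollary}

\section{Calibration of model parameters}

The condition is easiest to use with the skeletons of \citet{Lee},
\[
\alpha[l]=\theta^{\rho^{\,l_0-l}},\qquad \rho=\frac{\log(\theta-h)}{\log(\theta+h)},
\]
for which every $h_l$ equals $h$. Any ordering that respects monotonicity in each drug begins with the least toxic combination and ends with the most toxic. So $\delta_d=D(R_d\,\|\,\theta-h)$ when $R_d<\theta-h$, and $\delta_d=D(R_d\,\|\,\theta+h)$ when $R_d>\theta+h$, whichever such orderings are included.

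For a $3\times3$ grid take $\theta=0.3$, $h=0.025$, $l_0=5$ and $\A\supseteq[0.5,2]$, so that
\[
\bm\alpha\approx(0.123,\ 0.161,\ 0.204,\ 0.251,\ 0.300,\ 0.351,\ 0.402,\ 0.452,\ 0.501).
\]
Let $t$ be the true ordering and let $\nu$ be the rank of the MTC. The fit $(t,a^*)$ assigns probability $\theta^{\rho^{\nu-l}}$ to rank $l$. Table~\ref{tab:kappa} evaluates $\kappa$ for the nine single-MTC scenarios of \citet{CM}. All values are well below one. With all 42 orderings included, this one skeleton therefore makes the POCRM consistent under all nine scenarios. In each scenario, any subset containing the true ordering also suffices.

\begin{table}[ht]
\centering
\begin{tabular}{c ccccccccc c}\hline
Scenario & \multicolumn{9}{c}{True toxicity probabilities in increasing order} & $\kappa$\\ \hline
1 & \textbf{.30} & .35 & .40 & .45 & .50 & .55 & .60 & .65 & .70 & 0.02\\
2 & .25 & \textbf{.30} & .35 & .40 & .45 & .50 & .55 & .60 & .65 & 0.01\\
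3 & .10 & .15 & .20 & .25 & \textbf{.30} & .35 & .40 & .45 & .50 & 0.05\\
4 & .20 & .25 & \textbf{.30} & .35 & .40 & .45 & .50 & .55 & .60 & 0.01\\
5 & .15 & .20 & .25 & \textbf{.30} & .35 & .40 & .45 & .50 & .55 & 0.02\\
6 & .01 & .03 & .05 & .10 & .15 & .20 & .25 & \textbf{.30} & .35 & 0.23\\
7 & .01 & .05 & .10 & .15 & .20 & .25 & \textbf{.30} & .35 & .40 & 0.25\\
8 & .05 & .10 & .15 & .20 & .25 & \textbf{.30} & .35 & .40 & .45 & 0.12\\
9 & .01 & .03 & .05 & .07 & .10 & .15 & .20 & .25 & \textbf{.30} & 0.11\\ \hline
\end{tabular}
\caption{The sum $\kappa$ of Corollary~\ref{cor:explicit}, rounded up. The MTC is in bold.\label{tab:kappa}}
\end{table}

\section{Discussion}

The consistency theorem of \citet{CM} does not hold as stated. Its conclusion holds under the conditions of Theorem~\ref{thm:main}, and the proof is short because it counts allocations directly. Showing that a correct ordering is eventually selected is unnecessary: once almost all patients have received the MTC, the selected fit recommends it, whichever ordering that fit uses.

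Under misspecification our conditions are only sufficient, and $\kappa\ge1$ does not show that a design is inconsistent. An exact characterisation in that case is left open, as is the case of several MTCs. The results are asymptotic, so a skeleton that satisfies them should still be assessed by simulation at the planned sample size.

\appendix
\section{Supplementary Materials: proofs}

We use two standard facts besides the strong law of large numbers. Ville's inequality states that a non-negative supermartingale started at $1$ ever reaches $b>1$ with probability at most $1/b$. Also, if $T_j$ are the partial sums of bounded i.i.d.\ variables with mean zero and $\gamma>0$, then there is a constant $B$ such that
\begin{equation}
\Pr(|T_j|\le B+\gamma j\text{ for all }j)>0.
\label{eq:corridor}
\end{equation}
This holds because $\sup_j(|T_j|-\gamma j)$ is almost surely finite by the strong law. Neither fact is needed for Theorem~\ref{thm:main}.

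\subsection{Proof of Proposition~\ref{prop:first}}

\emph{The conditions hold.} Here $\C=\{\Ord_1\}$ and $a_1(d)=1$ for every $d$. This gives (C0), and (C1) follows from \eqref{eq:SO}. For any allocation proportions, the limiting log-likelihood under $\Ord_1$ is maximised at $\hat a^{(1)}=1$. The left side of (C2) is therefore $f(R_w,R_w)$, the maximum of $f(\cdot,R_w)$, at every combination $w$.

\emph{The design can stay at $d_{21}$.} Write $R=R_{d_{21}}\in(0.2,0.201)$. Suppose that the first cohort has no DLT and the second has exactly one, which ends stage~1. This has probability $0.91^3\cdot3R(1-R)^2>0.28$.

Suppose that all later patients have also received $d_{21}$, giving $y$ DLTs among $n$ patients there, where $n$ is a multiple of three and
\begin{equation}
n/8<y\le n/3.
\label{eq:stay}
\end{equation}
This is so at $(n,y)=(3,1)$. We claim that the next cohort receives $d_{21}$. In terms of the fitted probability $p$ at $d_{21}$, the two likelihoods are
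\[
L_1(p)=(1-p^{3/2})^3p^y(1-p)^{n-y},\qquad L_2(p)=(1-p^2)^3p^y(1-p)^{n-y},
\]
so $L_1<L_2$ on $(0,1)$. The maximiser $\hat p$ of $L_2$ solves $y=np+6p^2/(1+p)$. The right side increases in $p$, and equals $n/8+1/12$ at $p=1/8$ and $n/3+1/2$ at $p=1/3$. Since \eqref{eq:stay} gives $y\ge n/8+1/8$, we have $\hat p\in[1/8,1/3]$. The corresponding exponent lies in $[0.9,1.8]\subset\A$. Hence $\Ord_2$ is selected. Its fitted probabilities, in order, are $\hat p^2,\hat p^{4/3},\hat p,\hat p^{1/3}$, and
\[
\hat p^{4/3}+\hat p<0.57<2\theta<0.625\le\hat p+\hat p^{1/3}.
\]
So it recommends only its third combination, $d_{21}$, as claimed.

\emph{The probability of staying.} Along the outcome sequence of $d_{21}$, starting from $(n,y)=(3,1)$, put
\[
U_n=1.5^{\,3y-n},\qquad V_n=1.15^{\,n-8y+5}.
\]
Both start at $1$. Both are supermartingales, since
\[
1.5^2R+(1-R)/1.5<0.99,\qquad 1.15^{-7}R+1.15(1-R)<0.996.
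\]
If \eqref{eq:stay} fails at a multiple of three, then $U_n\ge27/8$ or $V_n\ge1.15^5>2$. By Ville's inequality, \eqref{eq:stay} holds at every multiple of three with probability at least $1-8/27-1/2>0.2$. So the design stays at $d_{21}$ for ever with probability greater than $0.28\times0.2>0.05$. \qed

\subsection{Proof of Proposition~\ref{prop:second}}

\emph{The conditions hold.} Again $\C=\{\Ord_1\}$. We have $a_1(d)=1$ for $d\ne d_{12}$, and the fit $(1,1)$ recommends only $d_{21}$. At $a_1(d_{12})>1$, the second fitted probability lies in $(0,0.3)$ and the third is $0.6$, so again only $d_{21}$ is recommended. Thus \eqref{eq:SO} and (C1) hold. Next, $\W(2)=\{d_{11}\}$ and the fit $(1,1)$ is exact at $d_{11}$, so (C2) holds for any $\hat a^{(2)}$. Since $a=1$ recommends neither the first nor the last position, $R_{d_{11}}\notin J_1$ and $R_{d_{22}}\notin J_4$. Finally, $R_{d_{12}}=2\theta$ lies in neither $J_2$ nor $J_3$.

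\emph{An event of positive probability.} Let $E$ be the following event: after every multiple of three outcomes, the DLT rate $q$ in the sequence of $d_{11}$ lies in $[1/20,1/3]$, and the rate $s$ in the sequence of $d_{12}$ lies in $[1/2,4/5]$. In either sequence, prescribe the first $n_0$ outcomes so that there are $\lceil nR_d\rceil$ DLTs among the first $n$. These rates lie in the required intervals, directly for $n=3$ and because they lie in $[R_d,R_d+1/6]$ for $n\ge6$. Apply \eqref{eq:corridor} to the remaining centred outcomes with $\gamma=0.04$, taking $n_0\ge(B+1)/\gamma$. With positive probability all later rates are within $0.04$ of $R_d$. The two sequences are independent, so $\Pr(E)>0$.

\emph{On $E$ the MTC is never given.} Stage~1 ends after the first cohort, which has one DLT. Suppose that only $d_{11}$ and $d_{12}$ have been used so far, with rates $q$ and $s$. If $d_{12}$ is unused, put $s=0.6$. Up to a constant, a fit with probabilities $(u,v)$ at these two combinations has log-likelihood
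\[
-N_{d_{11}}D(q\,\|\,u)-N_{d_{12}}D(s\,\|\,v).
\]
Ordering $\Ord_2$ offers the fits $(q,\sqrt q)$ and $(s^2,s)$, with exponents in $[0.18,1.25]$. Each makes one divergence zero and the other at most a constant $B_0$ that is independent of $q$, $s$ and $\beta$.

Choose $\xi>0$ such that, over the two intervals, $D(q\,\|\,u)>B_0$ when $u<\xi$ and $D(s\,\|\,v)>B_0$ when $v>1-\xi$. Under $\Ord_1$ we have $v=u^{\log\beta/\log0.09}$. For $\beta$ close to $1$, every such fit has $u<\xi$ or $v>1-\xi$. One of the two fits of $\Ord_2$ is then at least as good at both combinations. As $\pi_2>\pi_1$, ordering $\Ord_2$ is selected.

Its estimate is at most $1.25$, since both divergences increase beyond that value. If $\beta^{1.25}>0.6$, it therefore recommends its first or second combination, that is, $d_{11}$ or $d_{12}$. Induction over cohorts completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

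Work on the almost sure event that stage~1 ends and that $Y_d(n)-N_d(n)R_d=o(n)$ for every $d$. We have
\[
\ell_n(m,a)=\sum_dN_d(n)\{f(R_d,R_d)-K_{m,a}(d)\}+\sum_d\{Y_d(n)-N_d(n)R_d\}\log\frac{\alpha_m(d)^a}{1-\alpha_m(d)^a}.
\]
The last logarithm and $\log\pi_m$ are bounded over all fits. So there is a non-negative, non-decreasing sequence $e_n=o(n)$ such that the fit $(m_n,a_n)$ selected after $n$ patients satisfies
\begin{equation}
\sum_dN_d(n)\{K_{m_n,a_n}(d)-K_{m',a'}(d)\}\le e_n\qquad\text{for every fit }(m',a').
\label{eq:leader}
\end{equation}

Put $Z_n=\sum_d\varepsilon_dN_d(n)$, which is also non-decreasing. If stage~2 chooses $x\ne d^*$ after $j$ patients, then \eqref{eq:compare} and \eqref{eq:leader} give $\delta_xN_x(j)\le Z_j+e_j$. Apply this at the last such $j\le n$. With $b$ equal to the number of patients in stage~1 plus the cohort size, we obtain
\begin{equation}
N_x(n)\le\frac{Z_n+e_n}{\delta_x}+b,
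\label{eq:count}
\end{equation}
which also holds if there is no such $j$. Multiply by $\varepsilon_x$ and sum over $x\ne d^*$:
\[
Z_n\le\kappa Z_n+o(n).
\]
Since $\kappa<1$, we have $Z_n=o(n)$. By \eqref{eq:count}, $N_x(n)=o(n)$ for every $x\ne d^*$, and so $N_{d^*}(n)/n\to1$.

Now take $(m',a')=(t,a^*)$ in \eqref{eq:leader}. Losses are non-negative and $K_{t,a^*}(d^*)=0$, so
\[
N_{d^*}(n)K_{m_n,a_n}(d^*)\le\sum_{d\ne d^*}N_d(n)K_{t,a^*}(d)+e_n=o(n).
\]
Hence the fitted probability at $d^*$ tends to $\theta$. By compactness of $\A$, there is $g>0$ such that the probabilities of distinct combinations differ by at least $g$ under every fit. Once the fitted probability at $d^*$ is less than $g/2$ from $\theta$, only $d^*$ is recommended. \qed

\subsection{Proofs of Corollaries~\ref{cor:explicit} and~\ref{cor:SO}}

For Corollary~\ref{cor:explicit}, a fit that recommends $x$ has $\alpha_m(x)^a\in J_{\sigma_m(x)}$. Hence $K_{m,a}(d)\ge\delta_x\mathbf 1\{d=x\}$ for all $d$, and \eqref{eq:compare} holds with $(m',a')=(t,a^*)$.

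For Corollary~\ref{cor:SO}, let $I_m\subseteq\A$ be the smallest interval containing all the $a_m(d)$. The exponents at which $m$ recommends only $d^*$ form an interval, which contains $I_m$ by \eqref{eq:SO}. If $(m,a)$ recommends $x\ne d^*$, then $a\notin I_m$. Let $a'$ be the point of $I_m$ nearest to $a$. Then $K_{m,a}(d)-K_{m,a'}(d)>0$ for every $d$. At $d=x$ this difference is continuous on the compact set of fits recommending $x$, so it has a lower bound $\delta_x>0$. Theorem~\ref{thm:main} applies with every $\varepsilon_d=0$. \qed

\subsection{Proofs of Proposition~\ref{prop:necessary} and Corollary~\ref{cor:iff}}

First run the CRM under $m$ alone. Put $a_0=a_m(x)$, and let $S_n$ be the derivative of $\ell_n(m,\cdot)$ at $a_0$. There are constants $c_1,c_2,c_3>0$ with the following properties. A DLT adds at most $-c_1$ to $S_n$, and nothing to the second derivative. A non-DLT adds an amount in $(0,c_2]$ to $S_n$, and at most $-c_3$ to the second derivative throughout $\A$.

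If $|S_n|\le\gamma n$ with $\gamma\le c_1/2$, there must be at least $c_1n/\{2(c_1+c_2)\}$ non-DLTs. The second derivative is then at most $-c_4n$ on $\A$, where $c_4>0$ does not depend on $\gamma$. So the estimate is within $\gamma/c_4$ of $a_0$. Since $x$ is a trap, we can fix $\gamma$ so small that $|S_n|\le\gamma n$ forces the recommendation $x$.

Outcomes at $x$ add i.i.d.\ terms of mean zero to $S_n$, because $\alpha_m(x)^{a_0}=R_x$. Take $B$ from \eqref{eq:corridor} for these terms. Prescribe any outcomes that end stage~1. After that, prescribe a cohort of DLTs when $S_n>0$ and a cohort of non-DLTs otherwise. This keeps $S_n$ bounded, so some cohort ends at a time $n_1$ with $|S_{n_1}|+B\le\gamma n_1$. This finite history has positive probability. By \eqref{eq:corridor} and induction, there is an event $G$ of positive probability on which it occurs, $|S_n|\le\gamma n$ for all $n\ge n_1$, and every later patient receives $x$.

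On $G$, let $\Lambda_n$ be the unrestricted maximum of the Bernoulli log-likelihood of patients $n_1+1,\dots,n$. Every fit has log-likelihood at most $\Lambda_n$. The DLT rate of these patients tends to $R_x$ almost surely. As $a_0$ is interior to $\A$, ordering $m$ can eventually fit this rate exactly, while the first $n_1$ patients contribute an amount that is bounded on $\A$. Hence
\[
\sup_{n\ge n_1}\Bigl\{\Lambda_n-\max_{a\in\A}\ell_n(m,a)\Bigr\}<\infty\qquad\text{almost surely on }G.
\]
There are therefore a constant $B'$ and an event $G'\subseteq G$ of positive probability on which no ordering ever leads $m$ by more than $B'$ in maximised log-likelihood. If $\log(\pi_m/\pi_{m'})>B'$ for all $m'\ne m$, the POCRM always selects $m$ on $G'$ and so coincides with this CRM. This proves Proposition~\ref{prop:necessary}.

For Corollary~\ref{cor:iff}, if there is no trap then every $\delta_d$ in Corollary~\ref{cor:explicit} is positive, and the exact fit gives $\kappa=0$. If there is a trap, Proposition~\ref{prop:necessary} gives a positive prior under which the design is inconsistent. \qed

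\end{document}
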